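# The Optimal Smoothing Radius for Finite-Sample Location Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the estimation of a shift $\lambda$ from $n$ samples of a known distribution $f$ translated by $\lambda$, with failure probability $\delta$. Let $N=n/\log\frac2\delta$. Earlier work attains a sub-Gaussian error, up to a factor $1+o(1)$, governed by the Fisher information $\mathcal I_r$ of $f$ smoothed at radius $r\approx N^{-1/8}$ times the interquartile range. We lower the radius to $\sqrt{\log N/N}$ times the interquartile range, remove the $o(1)$, and obtain the exact Gaussian quantile. We also determine the best possible radius, including its constant. For an explicit $r_c$, the $1+o(1)$ guarantee has its threshold at $r_c$, and the exact guarantee has its threshold at $\sqrt2\,r_c$.

## 1 Introduction

In location estimation we know a distribution $f$ on $\mathbb R$, observe $n$ i.i.d. samples from its translate $f^\lambda$, and want to recover $\lambda$. For fixed regular $f$ and $n\to\infty$, the maximum likelihood estimate (MLE) has Gaussian error of variance $1/(n\mathcal I)$, where $\mathcal I$ is the Fisher information. This limit is not uniform in $f$, because fine features of $f$ can carry information that $n$ samples cannot use.

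Gupta, Lee, Price and Valiant [GLPV22] obtained a uniform theory by replacing $\mathcal I$ with the Fisher information $\mathcal I_r$ of $f_r=f*\mathcal N(0,r^2)$. The strongest form of their theorem is due to Gupta, Lee and Price [GLP23a]. With $N=n/\log\frac2\delta$, it gives, with probability $1-\delta$,
$$|\hat\lambda-\lambda|\le\big(1+O(N^{-1/10})\big)\sqrt{\frac{2\log(2/\delta)}{n\mathcal I_r}}\qquad\text{for } r=\Omega(N^{-1/8})\cdot\mathrm{IQR},$$
where IQR is the interquartile range of $f$. Since $\mathcal I_r$ grows as $r$ shrinks, the strength of such a bound depends on how small $r$ may be. This paper determines how small.

### 1.1 Obstacles to a Smaller Radius

The sawtooth example of [GLPV22] suggests that the limit is $r\approx N^{-1/2}$ when $\mathrm{IQR}=1$. Two informal observations explain why the answer is different.

**Rounded distributions.** Take a smooth distribution whose optimal error is $\varepsilon_0\asymp N^{-1/2}$, and round it to a grid of spacing $p$ just below $2\varepsilon_0$. The samples cannot tell neighboring grid points apart, so the error stays at about $\varepsilon_0$. Yet the grid has frequency $k=2\pi/p$, and after smoothing it still contributes about $k^2e^{-k^2r^2}$ to $\mathcal I_r$. This unusable information vanishes only when $k^2r^2>\log N$. It falls below the usable information lost to smoothing, about $r^2$, only when $k^2r^2>2\log N$.

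**Curved likelihoods.** At such radii, the $r$-smoothed log-likelihood need not be close to a parabola on the scale of the error. Our estimators therefore smooth at a radius $\rho<r$ that depends on $f$. We choose it so that the information gained, $\mathcal I_\rho-\mathcal I_r$, pays for the curvature.

### 1.2 Our Results and Approach

Throughout, $\delta\in(0,\frac12]$, and $z$ is the Gaussian quantile defined by $\Pr[|\mathcal N(0,1)|>z]=\delta$. Let $\varepsilon^*(f)$ be the infimum of those $\varepsilon$ for which some, possibly randomized, estimator has $\Pr[|\hat\lambda-\lambda|>\varepsilon]\le\delta$ for every $\lambda$. Our basic estimator is the following.

> **Algorithm 1: Smoothed likelihood midpoint**
>
> **Input:** $f$, a radius $\rho$, an accuracy $\varepsilon$, and samples $x_1,\dots,x_n$.
> 1. Add independent $\mathcal N(0,\rho^2)$ noise to the samples to get $X_1,\dots,X_n$. Let $\ell(t)=\sum_i\log f_\rho(X_i-t)$.
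> 2. Let $\mathcal A=\{t:\ell(t)>\ell(t')\text{ whenever }|t'-t|\ge2\varepsilon\}$.
> 3. Return $(\inf\mathcal A+\sup\mathcal A)/2$, or $x_1$ if $\mathcal A$ is empty.

The set $\mathcal A$ has diameter at most $2\varepsilon$, so the error is at most $\varepsilon$ whenever $\lambda\in\mathcal A$. Together with a two-stage variant (Algorithm 2), this gives a bound with no lower-order term.

**Theorem 1.1 (Exact Gaussian bound).** *There is an absolute constant $N_0$ such that for every distribution $f$, every $n$ and $\delta$ with $N\ge N_0$, and every positive $r\ge\sqrt{\log N/N}\cdot\mathrm{IQR}$,*
$$\varepsilon^*(f)\le\frac{z}{\sqrt{n\mathcal I_r}}\le\sqrt{\frac{2\log(1/\delta)}{n\mathcal I_r}}.$$

Gaussian $f$ shows that the leading constant $1$ cannot be lowered. To state the sharp radius, let $\vartheta\in(0,\frac\pi4)$ solve $\vartheta\tan\vartheta=\cos2\vartheta$, and let $\mathcal I_*=8\vartheta^2(1-\tan^2\vartheta)\approx1.537$. This is the least Fisher information of a distribution with $\mathrm{IQR}=1$. Define
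$$\varepsilon_0=\frac{z\cdot \mathrm{IQR}}{\sqrt{n\mathcal I_*}},\qquad r_c=\frac{\varepsilon_0}{\pi}\sqrt{\log N},\qquad R(\alpha)=\sup_{f:\ \mathrm{IQR}>0}\ \frac{\varepsilon^*(f)^2}{z^2/(n\mathcal I_{\alpha r_c})}.$$
Thus $R(\alpha)$ is the worst factor by which the optimal squared error exceeds the prediction made at radius $\alpha r_c$.

**Theorem 1.2 (Critical radius).** *Fix $\alpha>0$. Uniformly in $\delta$:*

1. *If $\alpha>\sqrt2$, then $R(\alpha)\le1$ for all $N\ge N_0(\alpha)$.*
2. *If $\alpha<\sqrt2$, then $R(\alpha)=1+N^{1-\alpha^2+o(1)}$ as $N\to\infty$.*

For $\alpha<1$, then, every estimator misses the prediction by a polynomial factor on some $f$. For $1<\alpha<\sqrt2$ the prediction holds up to a factor $1+o(1)$, but not exactly. For $\alpha>\sqrt2$ it holds exactly.

The ordinary smoothed MLE works at nearly the same radius, and it needs no initial estimate.

**Theorem 1.3 (Smoothed MLE).** *Suppose $N\to\infty$ and $r\ge\gamma\sqrt{\log N/N}\cdot\mathrm{IQR}$ with $\gamma\to\infty$ and $r>0$. There is $\rho\in[r/2,r]$, depending only on $f$ and $r$, such that with probability $1-\delta$ every global maximizer of $\ell$ is within $(1+o(1))z/\sqrt{n\mathcal I_r}$ of $\lambda$.*

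The proofs have three steps. We show that Algorithm 1 fails about as often as the best test between two shifts. We estimate the error of that test to second order. Finally, we use the decay of Fisher information along the heat flow to choose $\rho$.

### 1.3 Notations

Let $L=\log\frac2\delta$, and let $\bar\Phi$ be the standard Gaussian upper tail. We have $z\ge\frac23$, $z^2\asymp L$, $z^2\le2\log\frac1\delta$, and
$$\bar\Phi(y)\le e^{-(y^2-x^2)/2}\,\bar\Phi(x)\qquad(0\le x\le y).\tag{1}$$
Constants $c,C>0$ may depend on parameters that have been fixed, but never on $f$, $n$ or $\delta$. Asymptotic claims are proved along arbitrary sequences of instances with $N\to\infty$, so they are uniform.

For the working radius $\rho$, write $q=f_\rho$, $u=\sqrt q$ and $s=q'/q$. With expectations under $q$, put
$$\mathcal I=\mathbb E s^2,\quad J=\mathbb E(s')^2,\quad G=\mathbb Es^4,\quad K=\sqrt{J/\mathcal I},\quad\sigma=(n\mathcal I)^{-1/2},\quad w=K^2/N.$$
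We add a subscript when the radius varies. The squared Hellinger distance and the total testing error are
$$h(t)=1-\int u(x)u(x-t)\,dx,\qquad\Pi(p)=1-d_{\rm TV}\big(q^{\otimes n},(q^p)^{\otimes n}\big).$$

An instance is *normalized* if $\rho\le1$ and some interval of length $1$ has $f$-mass at least $\frac12$. Our upper bounds use the IQR only through this property. They therefore hold with any larger positive number in place of the IQR, which covers the case $\mathrm{IQR}=0$. In analyzing our estimators we take $\lambda=0$.

## 2 Related Work

Gaussian smoothing and the coarse-then-fine design for this problem come from [GLPV22], whose radius is $\Omega(\max(N^{-1/8},2^{-O(\sqrt{\log1/\delta})}))\cdot\mathrm{IQR}$. The second term was removed in [GLP23a], which also pointed out the gap between the exponents $1/8$ and $1/2$ on the sawtooth example. The theory was extended to unknown symmetric $f$ in [GLP23b]. An estimator with minimax-optimal error for every known density was given in [GLPV23], without a formula for that error. Theorem 1.1 bounds it.

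Compton and Valiant [CV25] attain the two-point Hellinger rate up to a logarithm for known unimodal $f$, and show that this rate is unattainable in general. Wang and Gao [WG26] attain it up to constants for unknown symmetric log-concave $f$. For such shapes these rates can beat ours, as they do for the uniform distribution. Our bounds apply to every $f$ and have sharp constants. Barnes and Dytso [BD26] prove sub-Gaussian tails for the MLE under regularity assumptions.

Several classical ideas enter the proofs. For concave $\ell$, Algorithm 1 solves $\ell(t-\varepsilon)=\ell(t+\varepsilon)$, which is Huber's way of turning tests into confidence limits [Hub68]. The least informative density with given quantiles is also due to Huber [Hub74]. We use McKean's formula for the derivative of Fisher information [McK66] and the projection property of scores [Bla65]. We control the square root of the likelihood ratio as Ibragimov and Has'minskii do [IH81]. We also use a characteristic-function argument in the style of Esseen [Ess68], and dithered rounding [Sch64].

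## 3 Bounds on the Smoothed Score and Fisher Information

The lemmas in this section are proved in Appendix A. The first two collect standard facts.

**Lemma 3.1.** *We have $\mathcal I\le\rho^{-2}$, $\mathcal I^2\le J$, $G\le9J$, $\mathbb Es^6\le5G/\rho^2$, $\|2u'\|_2^2=\mathcal I$ and $\|2u''\|_2^2\le J$.*

**Lemma 3.2.** *We have $d\mathcal I_\rho/d(\rho^2)=-J_\rho$. Hence for $0<a<b$ and $0\le\mathcal I_\circ<\mathcal I_b$, some $\rho\in[a,b]$ satisfies*
$$\frac{J_\rho}{\mathcal I_\rho-\mathcal I_\circ}\le\frac1{b^2-a^2}\log\frac{\mathcal I_a-\mathcal I_\circ}{\mathcal I_b-\mathcal I_\circ}.$$

Let $\psi(x)=2\vartheta\tan(2\vartheta x)$ on $[-\frac12,\frac12]$, extended continuously by constants. Huber's density $g$ is defined by $g'/g=-2\psi$.

**Lemma 3.3.** *The density $g$ has $\mathrm{IQR}=1$ and Fisher information $\mathcal I_*$. In every normalized instance, $h(t)\ge c\min(t^2,1)$, $K^2\ge\mathcal I\ge c$, and $\mathcal I\ge\mathcal I_*-C\sqrt\rho$.*

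The number $K$ acts as a frequency: the Hellinger distance grows quadratically for almost a full period $2\pi/K$.

**Lemma 3.4.** *For all $t$, $\ \frac{t^2\mathcal I}8\big(1-\frac{t^2K^2}{12}\big)\le h(t)\le\frac{t^2\mathcal I}8$. For each $\theta\in(0,1)$, $h(t)\ge c_\theta t^2\mathcal I$ whenever $|t|\le2\pi\theta/K$.*

The next lemma is the source of the exact bound. It says that the Hellinger distance at radius $\rho$ retains all of $\mathcal I_r$, and also a fixed fraction of the gain $\mathcal I_\rho-\mathcal I_r$.

**Lemma 3.5.** *Let $\rho<r$, $d^2=\min(\rho^2,r^2-\rho^2)$ and $\Gamma\ge\mathcal I_\rho-\mathcal I_r$. Then $G\le C\Gamma/d^2$. Moreover, for each $\theta\in(0,1)$ there is $c_\theta>0$ such that, if $0<p\le c_\theta d$ and $J\le(2\pi\theta/p)^2\,\Gamma$, then*
$$8h(p)/p^2\ge\mathcal I_\rho-(1-c_\theta)\Gamma.$$

We also need moment bounds for $s'$ that are proportional to $J$, even after a shift.

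**Lemma 3.6.** *Let $X\sim q$, $|a|\le H\rho$ and $m\ge2$ an integer. Then*
$$\mathbb E|s'(X-a)|^m\le m!\,C_H^m\,J\rho^{-2(m-2)},\qquad|\mathbb Es'(X-a)+\mathcal I|\le C_H|a|\sqrt{\mathcal IJ}.$$

## 4 A Finite Sample Analysis of the Smoothed Likelihood

Call a sequence of normalized instances *regular* if $w\to0$ and $\rho^2\ge c_0\log N/N$ for a fixed $c_0>0$. On such sequences, estimation is almost exactly as hard as testing.

**Theorem 4.1.** *Along a regular sequence, for any $\varepsilon\ge\sigma/2$, the error of Algorithm 1 exceeds $\varepsilon$ with probability at most $\Pi(2\varepsilon)+o(w\delta)$.*

The following two lemmas are proved in Appendix B. The first evaluates $\Pi$.

**Lemma 4.2.** *Let $q$ be any positive $C^1$ density with $G<\infty$, and let $p>0$. Put $\zeta=\sqrt{-2n\log(1-h(p))}$ and $\omega=p^4G/h(p)$. If $\zeta\ge\frac12$ and $\omega\le c$, then*
$$\Pi(p)\le2\bar\Phi(\zeta)(1+C\omega).$$
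*If $q$ is even, then also $\Pi(p)\ge2\bar\Phi(\zeta)(1-C\omega)$.*

The second rules out distant maxima of the likelihood.

**Lemma 4.3.** *(a) For each $\theta\in(0,1)$ there is $B$ such that for all $M\ge1$, with probability at least $1-e^{-M}$, we have $\ell(t)<\ell(0)$ whenever $B\sigma\sqrt M\le|t|\le2\pi\theta/K$.*

*(b) In a normalized instance with $w\le1$, with probability at least $1-Ce^{-cL/w}$, we have $\ell(t)<\ell(0)$ whenever $|t|\ge1/K$.*

Near the origin we control $D(a)=1+\sigma^2\ell''(a)$, which measures how far $\ell$ is from a parabola.

**Lemma 4.4.** *Along a regular sequence, uniformly over $|a|\le C\sigma\sqrt{L+\log(1/w)}$, we have $\mathbb ED(a)=o(1)$ and*
$$\log\mathbb Ee^{\mu(D(a)-\mathbb ED(a))}\le C\mu^2w/L\qquad\text{for }|\mu|\le cL\log N.$$

*Proof.* Lemma 3.3 gives $\mathcal I\ge c$ and $w\ge c/N$. Hence $a^2\le C\log N/N\le C\rho^2$, and Lemma 3.6 applies. Its second bound gives $|\mathbb ED(a)|\le C|a|K\le C\sqrt{w(1+\log(1/w))}\to0$. Summing its moment bounds in the exponential series bounds the logarithm by $C\mu^2n\sigma^4J$ for $|\mu|\le c\rho^2/\sigma^2$. Finally, $n\sigma^4J=w/(L\mathcal I)$ and $\rho^2/\sigma^2\ge cL\log N$. ∎

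*Proof of Theorem 4.1.* Let $p=2\varepsilon$, $M=L+2\log(1/w)$ and $T=B\sigma\sqrt M$, with $B$ from Lemma 4.3 for $\theta=\frac12$. Except with probability $e^{-M}+Ce^{-cL/w}=o(w\delta)$, we have $\ell(t)<\ell(0)$ for all $|t|\ge T$.

Suppose $p<T$. We show that $(\ell(t)-\ell(0))/t$ is decreasing on $[p,T]$ except with probability $o(w\delta)$. Its derivative is
$$\frac1{t^2}\int_0^ta\,\ell''(a)\,da=\frac1{2\sigma^2}\Big(\frac2{t^2}\int_0^taD(a)\,da-1\Big).$$
Let $\mu=8L\sqrt{\log(1/w)}$, which is $o(L\log N)$, and let $\Psi(y)=\cosh(\mu(y-\frac12)_+)-1$. This function is convex and nondecreasing. If the derivative is nonnegative at some $t\in[p,T]$, Jensen's inequality gives
$$\Psi(1)\le\frac2{t^2}\int_0^ta\,\Psi(D(a))\,da\le\frac2p\int_0^T\Psi(D(a))\,da.$$
By Lemma 4.4, $\mathbb E\Psi(D(a))\le e^{C\mu^2w/L}-1\le Cw\mu^2e^{\mu/4}$. Also $\Psi(1)\ge e^{\mu/2}/4$ and $T/p\le C\mu$. By Markov's inequality, the event has probability at most $Cw\mu^3e^{-\mu/4}$. This is $o(w\delta)$ because $\mu/L\to\infty$. The interval $[-T,-p]$ is handled in the same way.

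Outside these events, $0\notin\mathcal A$ forces $\ell(p)\ge\ell(0)$ or $\ell(-p)\ge\ell(0)$. Ties have probability zero, since $\log(q^{\pm p}/q)$ is analytic and nonconstant. By translation, the probabilities of these two events are the two errors of the likelihood ratio test between $q$ and $q^p$. They sum to $\Pi(p)$. ∎

**Corollary 4.5.** *Fix $\eta\in(0,1)$ and let $\varepsilon=(1+\eta)z\sigma$. Along a regular sequence, eventually $\Pi(2\varepsilon)\le(1-c_\eta)\delta$.*

*Proof.* With $p=2\varepsilon$ we have $p^2K^2\le Cw\to0$. Lemma 3.4 gives $\zeta^2\ge2nh(p)\ge(1-o(1))(1+\eta)^2z^2$. Since $G\le9J$, also $\omega\le Cp^2K^2\to0$. Apply Lemma 4.2 and (1). ∎

*Proof of Theorem 1.3.* Rescale so that $\max(\mathrm{IQR},r)=1$. Then $r^2N/\log N\to\infty$. Lemmas 3.1–3.3, with $\mathcal I_\circ=0$, give $\rho\in[r/2,r]$ with $K^2\le C\log N/r^2$. So the sequence is regular.

Fix $\eta\in(0,1)$ and let $\varepsilon=(1+\eta)z\sigma$. By Corollary 4.5, $\ell(\pm2\varepsilon)<\ell(0)$ except with probability $(1-c_\eta)\delta$. By Lemma 4.3, there is $T\in[2\varepsilon,C_\eta\varepsilon]$ such that all maximizers lie in $(-T,T)$ except with probability $c_\eta\delta/2$.

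Let $\bar D$ be the average of $|D-\mathbb ED|$ over $[-T,T]$. Jensen's inequality and Lemma 4.4 give $\mathbb Ee^{\mu\bar D}\le2e^{C\mu^2w/L}$. Taking $\mu$ to be an arbitrarily large constant multiple of $L$ shows that $\int_{-T}^T|D|\le\eta\varepsilon$ except with probability $o(\delta)$. On that event,
$$|\sigma^2\ell'(t)-\sigma^2\ell'(0)+t|\le\eta\varepsilon\qquad(|t|\le T).$$
Integrating from $0$ to $\pm2\varepsilon$ and using $\ell(\pm2\varepsilon)<\ell(0)$ gives $|\sigma^2\ell'(0)|\le(1+\eta)\varepsilon$. So every maximizer has absolute value at most $(1+2\eta)\varepsilon$. The theorem follows because $\eta$ is arbitrary and $\mathcal I_\rho\ge\mathcal I_r$. ∎

## 5 Global Two-Stage Algorithm and the Upper Bounds

When reducing the radius gains a great deal of information, the likelihood may have many competing peaks. A coarse estimate then selects the right one.

> **Algorithm 2: Two-stage estimator**
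>
> **Input:** $f$, radii $\rho_0$ and $\rho$, a width $\varepsilon_1$, and the samples.
> 1. Run Algorithm 1 with radius $\rho_0$ and accuracy $\varepsilon_1$ to get $\hat\lambda_0$.
> 2. Return a maximizer of the $\rho$-smoothed log-likelihood of the same samples over $[\hat\lambda_0-\varepsilon_1,\hat\lambda_0+\varepsilon_1]$.

In this section $\mathrm{IQR}=1$ and $k=\pi/\varepsilon_0$, so that $k^2\asymp N$ and $k^2r_c^2=\log N$. Write $\mathcal I(a)$ and $J(a)$ for the values at radius $\sqrt a\,r_c$. For fixed $a>0$ and large $N$, Lemmas 3.1 and 3.3 give $\mathcal I_*-o(1)\le\mathcal I(a)\le N$. Lemma 3.2 now says that some $a\in[a_1,a_2]$ has
$$\frac{J(a)}{k^2(\mathcal I(a)-\mathcal I_\circ)}\le\frac1{(a_2-a_1)\log N}\log\frac{\mathcal I(a_1)-\mathcal I_\circ}{\mathcal I(a_2)-\mathcal I_\circ}.\tag{2}$$

**Lemma 5.1.** *Fix $0<\eta<b$. For large $N$:*

*(a) $\varepsilon^*(f)\le2\varepsilon_0$.*

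*(b) If $\mathcal I(b)\ge N^{1-b+\eta}$, then $\varepsilon^*(f)^2\le C_{b,\eta}\,z^2/(n\mathcal I(b))$.*

*Proof.* Lemma 3.2 gives $\rho_0\in[N^{-1/4},2N^{-1/4}]$ with $K_{\rho_0}^2\le C\sqrt N\log N$. This choice is regular, and $\mathcal I_{\rho_0}\ge\mathcal I_*-o(1)$. Fix $\eta'\in(0,\frac12)$ and let $\varepsilon_1=(1+\eta')z/\sqrt{n\mathcal I_{\rho_0}}\le(1+2\eta')\varepsilon_0$. By Theorem 4.1 and Corollary 4.5, $|\hat\lambda_0|\le\varepsilon_1$ except with probability $(1-c)\delta$. This proves (a).

For (b), apply (2) on $[\eta/2,b]$ with $\mathcal I_\circ=0$. It gives a radius $\rho$ with $\mathcal I_\rho\ge\mathcal I(b)$ and $K\le\theta_0k$, where $\theta_0^2=(b-\eta)/(b-\eta/2)<1$. Choose $\eta'$ so that $\theta=\theta_0(1+2\eta')<1$.

When the first stage succeeds, the search interval contains $0$ and lies within distance $2\varepsilon_1\le2\pi\theta/K$ of $0$. Apply Lemma 4.3(a) with $M=\log(1/(c\delta))+1\le Cz^2$. Except with additional probability $c\delta$, the output has absolute value at most $B\sigma\sqrt M\le Cz/\sqrt{n\mathcal I(b)}$. ∎

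**Theorem 5.2.** *Fix $\alpha>0$. If $\alpha>\sqrt2$, then $R(\alpha)\le1$ for large $N$. Otherwise $R(\alpha)\le1+N^{1-\alpha^2+o(1)}$.*

*Proof.* Let $A=\alpha^2$. First suppose $A\le1$, and fix $\eta\in(0,A)$. If $\mathcal I(A)\ge N^{1-A+\eta}$, Lemma 5.1(b) bounds the ratio in $R(\alpha)$ by a constant. Otherwise Lemma 5.1(a) bounds it by $CN^{1-A+\eta}$. Since $\eta$ is arbitrary, the claim follows.

Now suppose $A>1$. Fix $\eta>0$ with $4\eta<A-1$, and also $4\eta<A-2$ if $A>2$. Put
$$\mathcal I_\circ=\begin{cases}\mathcal I(A),&A>2,\\(1-N^{1-A+4\eta})\,\mathcal I(A),&A\le2,\end{cases}\qquad\varepsilon=\frac z{\sqrt{n\mathcal I_\circ}},\qquad\Gamma(a)=\mathcal I(a)-\mathcal I_\circ.$$
It suffices to prove $\varepsilon^*(f)\le\varepsilon$ for large $N$. We have
$$\Gamma(A-\eta)\ge N^{1-A+4\eta}\,\mathcal I_\circ.\tag{3}$$
This is immediate if $A\le2$. If $A>2$, then Lemma 3.2 and $J\ge\mathcal I^2$ give $\Gamma(A-\eta)\ge\eta r_c^2\mathcal I_\circ^2\ge\mathcal I_\circ/N$, which implies (3).

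**Large gain.** Lemma 5.1(b) applies with $b=1+\eta$, because $\mathcal I(b)\ge1$. Let $C_1$ be its constant. If $\mathcal I(1+\eta)\ge C_1\mathcal I_\circ$, we are done. So assume $\mathcal I(1+\eta)<C_1\mathcal I_\circ$.

**Choice of radius.** Let $\theta^2=(A-1-4\eta)/(A-1-3\eta)<1$. We claim that some $a\in[1+\eta,A-\eta]$ satisfies
$$J(a)\le\theta^2k^2\,\Gamma(a)\qquad\text{and}\qquad J(a)=o(k^2\mathcal I(a)).\tag{4}$$

- If $\Gamma(1+2\eta)\ge\mathcal I_\circ/\log N$, apply (2) on $[1+\eta,1+2\eta]$. It gives $J(a)/(k^2\Gamma(a))=O(\log\log N/\log N)$, which implies both parts of (4).
- Otherwise, apply (2) on $[1+2\eta,A-\eta]$ and use (3). This gives the first part of (4). The second follows because $\Gamma(a)<\mathcal I_\circ/\log N$.

**Error bound.** Run Algorithm 1 with $\rho=\sqrt a\,r_c$ and accuracy $\varepsilon\ge\sigma/2$. Put $p=2\varepsilon$ and $y=\Gamma(a)/\mathcal I_\circ\in(0,C_1]$. By (4), the sequence is regular and $w\le Cy$.

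Since $\mathcal I_\circ\ge\mathcal I_*-o(1)$, we have $k\le(1+o(1))2\pi/p$. With $r=\alpha r_c$ in Lemma 3.5, we have $d^2\ge\eta r_c^2$, so $p/d\to0$. That lemma, with $(1+\theta)/2$ in place of $\theta$, gives
$$8h(p)/p^2\ge\mathcal I_\circ(1+cy),\qquad G\le Cy\,\mathcal I_\circ/d^2.$$
In the notation of Lemma 4.2, it follows that $\zeta^2\ge2nh(p)\ge z^2(1+cy)$ and $\omega\le Cyp^2/d^2=o(y)$. By Theorem 4.1, Lemma 4.2 and (1), the failure probability is at most
$$\delta e^{-cy}(1+o(y))+o(y\delta).$$
As $y$ is bounded, this is at most $\delta$ for large $N$. ∎

*Proof of Theorem 1.1.* Since $z^2\le2L$ and $\mathcal I_*>1$, we have $2r_c\le\sqrt{\log N/N}\cdot\mathrm{IQR}$. Apply Theorem 5.2 with $\alpha=2$, and use that $\mathcal I_r$ is nonincreasing in $r$. ∎

## 6 A Matching Lower Bound

The next theorem completes the proof of Theorem 1.2.

**Theorem 6.1.** *For fixed $\alpha\in(0,\sqrt2)$, we have $R(\alpha)\ge1+N^{1-\alpha^2+o(1)}$.*

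*Proof.* Let $\varepsilon_0$ and $r_c$ take their values for $\mathrm{IQR}=1$. Put $p=2\varepsilon_0(1-C_2/N)$ for a large constant $C_2$. For an offset $v\in[0,p)$, let $f^{(v)}$ be the law of $Y\sim g$ rounded to the nearest point of $v+p\mathbb Z$. Its interquartile range lies in $[1-p,1+p]$.

**The error is at least $p/2$.** Apply Lemma 4.2 to the even density $g$. Formula (9) below shows that $h(p)\le p^2\mathcal I_*/8$ and $h(p)\sim p^2\mathcal I_*/8$. Hence $\omega=O(1/N)$ and $\zeta/z\to1$. For large $C_2$, also $\zeta^2\le2nh(p)(1+h(p))\le z^2(1-C_2/N)$. By (1),
$$\Pi(p)\ge\delta\,e^{C_2z^2/(2N)}(1-C/N)>\delta.$$

Suppose $\varepsilon^*(f^{(v)})<p/2$. Rounding commutes with shifts in $p\mathbb Z$. So we get an estimator that, given samples of $g^{jp}$ with $j\in\mathbb Z$, errs by at least $p/2$ with probability at most $\delta$. Let $a_j$ and $b_j$ be its probabilities of doing so upward and downward.

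Then $a_j+b_j\le\delta$. Thresholding the estimate at $(j+\frac12)p$ is a test between $g^{jp}$ and $g^{(j+1)p}$, so $a_j+b_{j+1}\ge\Pi(p)$. Summing over $j=1,\dots,m$ gives $m\Pi(p)\le(m+1)\delta$. This is false for large $m$. Thus $\varepsilon^*(f^{(v)})\ge p/2$ for every $v$.

**Some offset has large smoothed information.** Let
$$r=\alpha(1+p)r_c,\qquad\kappa=2\pi/p,\qquad\beta=\kappa e^{-\kappa^2r^2/2}.$$
Then $\beta^2=N^{1-\alpha^2+o(1)}$ and $r^2=N^{-1+o(1)}$. In particular $r=o(\beta)$, since $\alpha^2<2$.

Choose $v$ uniformly at random. The rounded value is then $Y+U$, where $U$ is uniform on $[-p/2,p/2]$ and independent of $Y$. The smoothed sample is $X=Y+U+Z$ with $Z\sim\mathcal N(0,r^2)$, and $\kappa(X-v)\equiv\kappa Z\pmod{2\pi}$.

Apply the variational bound (7) below to $\chi(x)=2\psi(x)+\beta\sin\kappa(x-v)$, and average over $v$. Since $\mathbb E\cos\kappa Z=e^{-\kappa^2r^2/2}$, we get
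$$\mathbb E_v\,\mathcal I_r(f^{(v)})\ge4\,\mathbb E(\psi'-\psi^2)(X)+2\beta^2-\beta^2-4\beta\,\mathbb E[\psi(X)\sin\kappa Z].$$
The function $t\mapsto\Pr[|Y+t|\le\frac12]$ is even, has bounded second derivative, and equals $\frac12$ at $0$. So $\Pr[|X|\le\frac12]=\frac12+O(r^2)$, and by (8) the first term is $\mathcal I_*+O(r^2)$. The last expectation is $O(r)$, because $\psi$ is Lipschitz and $\mathbb E[\psi(Y+U)\sin\kappa Z]=0$.

Hence some $v$ has $\mathcal I_r(f^{(v)})\ge\mathcal I_*+\beta^2/2$. The radius $r$ is at least $\alpha$ times the critical radius of $f^{(v)}$. Therefore
$$R(\alpha)\ge(1-C_2/N)^2\Big(1+\frac{\beta^2}{2\mathcal I_*}\Big)=1+N^{1-\alpha^2+o(1)}.\qquad∎$$

## 7 Future Directions

Theorem 1.2 does not decide whether the exact bound holds at $\alpha=\sqrt2$ itself. We have also not computed $N_0$ or studied running time.

Our radius is optimal among rules that depend only on $n$, $\delta$ and the IQR, but a particular $f$ may allow a smaller one. It would be interesting to find the critical radius in higher dimensions, and for unknown symmetric distributions as in [GLP23b].

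## A Proofs from Section 3

Write $X\sim q$ as a sample of $f$ plus noise $Z\sim\mathcal N(0,\rho^2)$. As in [GLPV22], when $\rho=1$,
$$\mathcal L_a(x):=\frac{q(x+a)}{q(x)}=e^{-a^2/2}\,\mathbb E[e^{-aZ}\mid X=x],\qquad s'(x)=\operatorname{Var}(Z\mid X=x)-1.\tag{5}$$
By scaling, $s'\ge-\rho^{-2}$ in general. Each $q^{(j)}/q$ is the conditional expectation of a polynomial in $Z$, so all its moments are finite, locally uniformly in $\rho$. Thus for every polynomial $P$ in $s$ and its derivatives, $qP$ and $(qP)'$ are integrable, and
$$\mathbb E[sP]=-\mathbb E[P'].\tag{6}$$

### Proof of Lemma 3.1

By (6), $\mathcal I=-\mathbb Es'$, $G=-3\,\mathbb Es^2s'$ and $\mathbb Es^6=-5\,\mathbb Es^4s'$. The first four claims follow from $s'\ge-\rho^{-2}$ and Cauchy–Schwarz. Next, $2u'=us$ and $2u''=u(s'+s^2/2)$. Hence $\|2u'\|_2^2=\mathcal I$ and $\|2u''\|_2^2=J-G/3+G/4\le J$. ∎

### Proof of Lemma 3.2

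With $\tau=\rho^2$ we have $\partial_\tau q=q''/2$, so $\partial_\tau(q'^2/q)=sq'''-s^2q''/2$. The moment bounds above justify Fubini's theorem and integration by parts. They give
$$\partial_\tau\mathcal I=-\mathbb E[s'(s'+s^2)]+\mathbb E[s^2s']=-J.$$
Now integrate $-\partial_\tau\log(\mathcal I-\mathcal I_\circ)$ over $[a^2,b^2]$. At some point the integrand is at most its average. ∎

### Proof of Lemma 3.3

For bounded Lipschitz $\chi$, expanding $\mathbb E(s+\chi)^2\ge0$ and integrating by parts gives
$$\mathcal I\ge\mathbb E[2\chi'-\chi^2],\tag{7}$$
with equality if $\chi=-s$. The function $\psi'-\psi^2$ equals $4\vartheta^2$ on $(-\frac12,\frac12)$ and $-4\vartheta^2\tan^2\vartheta$ outside. So for any density that gives this interval mass $m$,
$$4\,\mathbb E(\psi'-\psi^2)=\mathcal I_*+16\vartheta^2(1+\tan^2\vartheta)\big(m-\tfrac12\big).\tag{8}$$

The density $g$ is proportional to $\cos^2(2\vartheta x)$ on this interval and has exponential tails. Before normalization, its inner and outer masses are $\frac12+\frac{\sin2\vartheta}{4\vartheta}$ and $\frac{\cos^2\vartheta}{2\vartheta\tan\vartheta}$. These are equal because $\vartheta\tan\vartheta=\cos2\vartheta$. So $g$ has $\mathrm{IQR}=1$, and (7) and (8) with $\chi=2\psi$ show that its Fisher information is $\mathcal I_*$.

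In a normalized instance, Chebyshev's inequality gives an interval of length $1+2\sqrt\rho$ with $q$-mass at least $(1-\rho)/2$. Translating, rescaling and applying (7) and (8) gives $\mathcal I\ge\mathcal I_*-C\sqrt\rho$.

There is also an interval of length $3$ with $q$-mass at least $\frac13$. Covering it by intervals of length $|t|$, we find one of mass at least $c\min(|t|,1)$. The distribution functions of $q$ and $q^t$ differ by this much at some point. Since $d_{\rm TV}\le\sqrt{2h}$, we get $h(t)\ge c\min(t^2,1)$. Lemma 3.4 then gives $\mathcal I\ge c$, and $K^2\ge\mathcal I$ by Lemma 3.1. ∎

### Proof of Lemma 3.4

Let $\operatorname{sinc}y=(\sin y)/y$, and use the unitary Fourier transform. Since $2h(t)=\|u(\cdot+t)-u\|_2^2$, Plancherel's theorem gives
$$\frac{8h(t)}{t^2}=\mathcal I-\|2u'\|_{(t)}^2,\qquad\text{where }\ \|v\|_{(t)}^2:=\int\big(1-\operatorname{sinc}^2(\xi t/2)\big)|\hat v(\xi)|^2\,d\xi.\tag{9}$$
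From $1-\operatorname{sinc}^2y\le y^2/3$ we get $\|v\|_{(t)}^2\le t^2\|v'\|_2^2/12$. With Lemma 3.1, this proves the first claim.

Given $\theta$, let $\theta_1=(1+\theta)/2$ and $\nu=\operatorname{sinc}^2(\pi\theta_1)>0$. For all real $y$ we have $\operatorname{sinc}^2(\pi y)\ge\nu(\theta_1^2-y^2)$, as one sees by treating $|y|\le\theta_1$ and $|y|>\theta_1$ separately. Therefore
$$\|v\|_{(t)}^2\le(1-\nu\theta_1^2)\|v\|_2^2+\nu\Big(\frac t{2\pi}\Big)^2\|v'\|_2^2.\tag{10}$$
Taking $v=2u'$ gives $8h(t)/t^2\ge\nu(\theta_1^2-\theta^2)\mathcal I$ for $|t|\le2\pi\theta/K$. ∎

### Proof of Lemma 3.5

Let $Y\sim q$ and $Z'\sim\mathcal N(0,r^2-\rho^2)$ be independent, and let $s_r$ be the score of $f_r$. Differentiating the convolution gives $s_r(Y+Z')=\mathbb E[s(Y)\mid Y+Z']$. Hence
$$\mathbb E\big(s(Y)-s_r(Y+Z')\big)^2=\mathcal I_\rho-\mathcal I_r\le\Gamma.$$
Define $\bar s(y)=\mathbb Es_r(y+Z')$. This function is smooth, since the score of a Gaussian convolution grows at most linearly. Its derivative is
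$$\bar s'(y)=\frac{\mathbb E\big[Z'\,(s_r(y+Z')-s(y))\big]}{r^2-\rho^2}.$$
Jensen's inequality and Cauchy–Schwarz now give
$$\mathbb E(s-\bar s)^2\le\Gamma,\qquad\mathbb E(\bar s')^2\le\Gamma/d^2,\qquad\mathbb E\bar s^{\,4}\le G,\qquad\mathbb E\bar s^{\,6}\le\mathbb Es^6\le5G/d^2.$$

Write $G=\mathbb E[s\bar s^3]+\mathbb E[(s-\bar s)\,s\,(s^2+s\bar s+\bar s^2)]$. Integrating by parts, the first term equals $-3\,\mathbb E[\bar s^2\bar s']$, which is at most $3\sqrt{G\Gamma}/d$. By Hölder's inequality, the second is at most $3\sqrt{5G\Gamma}/d$. Thus $G\le C\Gamma/d^2$.

Now split $2u'=v_1+v_2$, where $v_1=u(s-\bar s)$ and $v_2=u\bar s$. Then $\|v_1\|_2^2\le\Gamma$. Since $v_2'=u(\bar s'+s\bar s/2)$, we have $\|v_2'\|_2\le C\sqrt\Gamma/d$. Hence $\|v_1'\|_2\le\sqrt J+C\sqrt\Gamma/d$.

Apply (10) to $v_1$, and use $\|v_2\|_{(p)}\le p\|v_2'\|_2$. This gives
$$\|2u'\|_{(p)}\le\sqrt\Gamma\,\Big[\big(1-\nu\theta_1^2+\nu(\theta+Cp/d)^2\big)^{1/2}+Cp/d\Big].$$
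For small $p/d$, the square of the bracket is at most $1-c_\theta$. The claim follows from (9). ∎

### Proof of Lemma 3.6

By scaling, take $\rho=1$. We have $\|u(\cdot+a)+u(\cdot-a)-2u\|_2\le a^2\|u''\|_2\le a^2\sqrt J/2$. Where $\mathcal L_a\ge16$, the function inside the norm is at least $u\sqrt{\mathcal L_a}/2$. So for every real $a$,
$$\mathbb E[\mathcal L_a;\ \mathcal L_a\ge16]\le a^4J.\tag{11}$$

Let $V=1+s'\ge0$. By (5) and the convexity of $y\mapsto\cosh(a\sqrt y)$,
$$\max(\mathcal L_a,\mathcal L_{-a})\ge e^{-a^2/2}\cosh(a\sqrt V).$$
For $y\ge8$, take $a=\sqrt y$. On $\{V\ge y\}$ the maximum is at least $e^{y/2}/2\ge16$, so (11) gives $\Pr[V\ge y]\le4y^2e^{-y/2}J$. Therefore
$$\mathbb E|s'|^m\le8^{m-2}J+\mathbb E[V^m;V\ge8]\le m!\,C^mJ.$$

Now let $|a|\le H$ and $S=4e^{H^2/2}$. Jensen's inequality in (5) gives $\mathcal L_{2a}\ge e^{-a^2}\mathcal L_a^2$. So (11) implies $\mathbb E[\mathcal L_a^2;\mathcal L_a\ge S]\le C_HJ$. By Cauchy–Schwarz and $(2m)!\le4^m(m!)^2$,
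$$\mathbb E|s'(X-a)|^m=\mathbb E\big[|s'|^m\mathcal L_a\big]\le S\,\mathbb E|s'|^m+\big(C_HJ\,\mathbb E|s'|^{2m}\big)^{1/2}\le m!\,C_H^mJ.$$

Finally, $\mathbb Es'(X-a)+\mathcal I=\int s'\,(u(\cdot+a)-u)\,(u(\cdot+a)+u)$. Apply Cauchy–Schwarz, using $\|u(\cdot+a)-u\|_2\le|a|\sqrt{\mathcal I}/2$ and the case $m=2$ above. ∎

## B Proofs Omitted in Section 4

### Proof of Lemma 4.2

Write $h=h(p)$. We have $h\le p^2\mathcal I/8\le p^2\sqrt G/8$, so $h\le\omega/64$. In particular $h$ is small, and $n\ge2$.

Let $\Lambda=\log(q^p/q)$. In this proof, expectations are under the density $\sqrt{q\,q^p}/(1-h)$. Let $\varphi(\xi)=\mathbb Ee^{i\xi\Lambda}$. Using $\min(a,b)=\sqrt{ab}\,e^{-|\log(a/b)|/2}$ and the Fourier transform of $e^{-|y|/2}$, we obtain
$$\Pi(p)=\frac{e^{-\zeta^2/2}}{2\pi}\int\frac{\varphi(\xi)^n}{\frac14+\xi^2}\,d\xi,\qquad2\bar\Phi(\zeta)=\frac{e^{-\zeta^2/2}}{2\pi}\int\frac{e^{-2\zeta^2\xi^2}}{\frac14+\xi^2}\,d\xi.\tag{12}$$
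The second integral is at least $c/\zeta$. So it suffices to compare the two integrals to within $C\omega/\zeta$.

**Moments of $\Lambda$.** Direct expansion gives $\mathbb E\sinh(\Lambda/2)=0$, $\ \mathbb E\sinh^2(\Lambda/4)=h/(2(1-h))$, and
$$16(1-h)\,\mathbb E\sinh^4(\Lambda/8)=\big\|(q^p)^{1/4}-q^{1/4}\big\|_4^4\le p^4\big\|(q^{1/4})'\big\|_4^4=\frac{\omega h}{256}.$$
Comparing orders at $0$ and at infinity shows that, for all real $y$,
$$y^4+\big|16\sinh^2(y/4)-y^2\big|\le C\sinh^4(y/8),\qquad|2\sinh(y/2)-y|\le C|\sinh(y/4)|\sinh^2(y/8).$$
Hence $\mathbb E\Lambda^4\le C\omega h$ and $\mathbb E\Lambda^2=8h(1+O(\omega))$. By Cauchy–Schwarz, $(\mathbb E\Lambda)^2\le C\omega h^2$. Thus $\operatorname{Var}\Lambda=8h(1+O(\omega))$.

**Small frequencies.** Let $\xi_0=c_1/\sqrt\omega$ for a small constant $c_1$. With $\Lambda'$ an independent copy of $\Lambda$,
$$|\varphi(\xi)|^2=\mathbb E\cos\xi(\Lambda-\Lambda')=1-\xi^2\operatorname{Var}\Lambda+O(\xi^4\omega h).$$
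For $|\xi|\le\xi_0$ it follows that
$$|\varphi(\xi)|^n=\exp\Big(-2\zeta^2\xi^2\big(1+O(\omega(1+\xi^2))\big)\Big),$$
where the $O(\cdot)$ term has absolute value at most $\frac12$. So $|\varphi|^n$ differs from $e^{-2\zeta^2\xi^2}$ by at most $C\omega(1+\xi^2)\zeta^2\xi^2e^{-\zeta^2\xi^2}$. This difference contributes at most $C\omega/\zeta$ to the integral.

**Large frequencies.** The function $\varphi_1=|\varphi|^{2\lfloor n/2\rfloor}$ is a nonnegative characteristic function. It dominates $|\varphi|^n$, and it is at most $e^{-\zeta^2\xi^2/2}$ on $[-\xi_0,\xi_0]$. The triangle function has a nonnegative Fourier transform, so for every $a$,
$$\int\varphi_1(\xi)\Big(1-\frac{|\xi-a|}{\xi_0}\Big)_+d\xi\le\int\varphi_1(\xi)\Big(1-\frac{|\xi|}{\xi_0}\Big)_+d\xi\le\frac C\zeta.$$
Thus $\varphi_1$ has integral at most $C/\zeta$ over every interval of length $\xi_0$. The range $|\xi|>\xi_0$ therefore contributes at most $\sum_{j\ge1}C/(\zeta j^2\xi_0^2)\le C\omega/\zeta$ to the first integral in (12). The same bound clearly holds for the second. This proves the upper bound.

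If $q$ is even, the reflection $x\mapsto p-x$ shows that $\Lambda$ is symmetric. Then $\varphi$ is real, and by continuity it is positive on $[-\xi_0,\xi_0]$. So $\varphi^n=|\varphi|^n$ there, and the same estimates give the lower bound. ∎

### Proof of Lemma 4.3

Let $W(t)=\exp((\ell(t)-\ell(0))/2)$. Then $\mathbb EW(t)\le e^{-nh(t)}$. Changing measure to $q^t$ gives $\mathbb EW'(t)^2=1/(4\sigma^2)$.

Suppose $W(T_1)<\frac12$ and $W$ reaches $1$ somewhere in $[T_1,T_2]$. Then $\int_{T_1}^{T_2}|W'|\mathbf 1_{W\ge1/2}\ge\frac12$. The same holds on the negative axis. By Markov's inequality and Cauchy–Schwarz, for any event $\mathcal E$ and $0<T_1\le T_2\le\infty$,
$$\Pr\big[\mathcal E,\ \ell(t)\ge\ell(0)\text{ for some }T_1\le|t|\le T_2\big]\le4e^{-nh(T_1)}+\frac{\sqrt2}\sigma\int_{T_1\le|t|\le T_2}\mathbb E[W(t);\mathcal E]^{1/2}\,dt.\tag{13}$$

**(a)** On the stated range, $nh(t)\ge c_\theta t^2/\sigma^2$ by Lemma 3.4. Taking $\mathcal E$ to be the whole space, (13) is at most $Ce^{-c_\theta B^2M/4}$. This is at most $e^{-M}$ for large $B$.

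**(b)** Let $S$ be an interval of length $3$ with $q$-mass at least $\frac13$. Let $\mathcal E$ be the event that at least four of the $X_i$ lie in $S$, so that $\Pr[\mathcal E^c]\le Ce^{-cn}$. Apply (13) with $T_1=1/K$ and $T_2=\infty$. Since $K\ge c$ and $n/K^2=L/w$, Lemma 3.3 bounds the first term by $4e^{-cL/w}$.

For $1/K\le t\le1$, split the range into blocks $[j/K,(j+1)/K]\cap[0,1]$ with $j\ge1$. On block $j$, Lemma 3.3 gives $nh(t)\ge cj^2L/w$. Let $t_j$ minimize $h$ on this block. Since $\sqrt h$ is even and subadditive, Lemma 3.4 gives
$$h(t)\ge\tfrac14h(t-t_j)\ge c\,\mathcal I\,(t-t_j)^2.$$
Using each of these two lower bounds for half of the exponent,
$$\frac1\sigma\int_{\text{block }j}e^{-nh(t)/2}\,dt\le Ce^{-cj^2L/w}.$$
The sum over $j$ is at most $Ce^{-cL/w}$. The same holds for negative $t$.

For $|t|\ge1$, take a union bound over the choice of four samples in $S$:
$$\mathbb E[W(t);\mathcal E]\le n^4\Big(\int_S\sqrt{q\,q^t}\Big)^4(1-h(t))^{n-4}\le Cn^4e^{-cn}\,q^t(S)^2.$$
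We have $\int q^t(S)\,dt=3$. Also $1/\sigma\le\sqrt n\,K\le n$, since $K^2=wN\le n$. So this range contributes at most $Cn^3e^{-cn}\le Ce^{-c'n}$ to (13). Finally, $n=K^2L/w\ge cL/w$, which completes the proof. ∎
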